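\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:approx}}
\newtheorem*{thmB}{Theorem \ref{thm:fpt}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lK}{\mathsf{K}}
\newcommand{\lD}{\mathsf{D}}

\title{Simpler algorithms for low-distortion embeddings\\ into 1-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of embedding the metric of an $n$-vertex unweighted graph $G$, with distortion $c$, into some subdivision of a graph $H$ with $h$ edges. Carpenter, Fomin, Lokshtanov, Saurabh and Sidiropoulos proved that this problem has both an approximation algorithm and a fixed-parameter tractable (FPT) algorithm. We give short proofs of both theorems. They rest on one observation: if $G$ is cut into Voronoi cells at scale $2c$, then in a yes-instance at most $2h$ cells are close to more than two others. From it we derive
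\begin{itemize}
\item an approximation algorithm that runs in time $8^h n^{\cO(1)}$ and achieves distortion $\cO(hc^2)$, where the earlier bound was $\cO(h^9c^{24})$;
\item an exact algorithm, consisting of a single dynamic program, that runs in time $2^{\mathrm{poly}(h,c)}n^{\cO(1)}$.
\end{itemize}
Neither algorithm uses embedding into the line as a subroutine.
\end{abstract}

\section{Introduction}

A low-distortion embedding replaces a metric by a similar one that is easier to draw or to compute with. The simplest host spaces are 1-dimensional: the line, the cycle and, in general, the subdivisions of a fixed graph $H$. An algorithm for such hosts must choose both the edge lengths and the positions of the points.

Carpenter \etal~\cite{CFLSS} solved this problem for every $H$, approximately and exactly, when the input is an unweighted graph. Their proofs are long. Much of the effort goes into locating the parts of $G$ that an unknown optimal embedding sends near the essential junctions of the host, and into gluing these parts to line-like embeddings of the rest. We show that a Voronoi partition of $G$, computed without looking at $H$, already displays all the structure that is needed.

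\subsection{Our contribution}

Throughout, $G$ and $H$ are connected, as in~\cite{CFLSS}, and subdivisions may have arbitrary positive edge lengths. The approximation algorithm is the subject of Section~\ref{sec:approx}.

\begin{thmA}
Given an $n$-vertex graph $G$, a graph $H$ with $h$ edges and an integer $c\geq1$, one can in time $8^hn^{\cO(1)}$ either correctly report that $G$ has no $c$-embedding into a subdivision of $H$, or find an embedding of $G$ into a subdivision of $H$ with distortion at most $325\,hc^2$.
\end{thmA}

Theorem 5.12 of~\cite{CFLSS} has the same running time and distortion $64\cdot10^6c^{24}(h+1)^9$. Its statement calls $h$ the number of vertices of $H$, while its proof sets $h=|E(H)|$. We follow the proof. Our distortion bound is the smaller one under either reading. We do not obtain running time $8^{|V(H)|}n^{\cO(1)}$, and Proposition~\ref{prop:eth} shows that this running time would refute the Exponential Time Hypothesis (ETH).

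Section~\ref{sec:fpt} proves Theorem 6.1 of~\cite{CFLSS}, with an explicit running time.

\begin{thmB}
Given an $n$-vertex graph $G$, a graph $H$ with $h$ edges and an integer $c\geq1$, one can in time $(2hc)^{\cO(h^3c^2)}n^{\cO(1)}$ find a non-contracting $c$-embedding of $G$ into a subdivision of $H$, or correctly report that there is none.
\end{thmB}

Apart from textbook facts, the two proofs use one outside result, a subexponential graph isomorphism test. It serves only to obtain the factor $8^h$; brute force gives $h^{\cO(h)}$ instead.

\subsection{Related work}

\paragraph{Embedding into 1-dimensional spaces.}
For the line, B\u{a}doiu \etal~\cite{BDG} obtain distortion $\cO(c^2)$ by splitting $G$ into connected pieces and traversing a spanning tree of each. We borrow this traversal, which goes back to Matou\v{s}ek~\cite{Mat}, and we match their bound for every fixed $H$. Fellows \etal~\cite{FFL} gave an FPT algorithm for the line. From them we take the idea of pushing consecutive vertices together. Ghosh \etal~\cite{GKM} gave FPT algorithms for embedding into a given cycle or generalized theta graph, and Nayyeri and Raichel~\cite{NR} treated given hosts of bounded treewidth.

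For subdivisions of a general $H$, the only proofs we know of are those of~\cite{CFLSS}. Three of our ingredients have counterparts there: a local density bound, the picture of $G$ as small junctions joined by long thin pieces, and a linear program for the edge lengths at the vertices of $H$.

\paragraph{Metric obstructions and minors.}
A minor of $G$ whose pieces are far apart survives in any host of low distortion. Versions of this fact are due to Carroll and Goel~\cite{CG} and to Chepoi \etal~\cite{CDNRV}, and such minors are now called \emph{fat}. Albrechtsen \etal~\cite{ADG} use them to approximate the distortion of embedding into $K_{2,t}$-minor-free graphs. Lemma~\ref{lem:fat} is this known fact, included with its proof. Nets and Voronoi cells are standard tools, and separating edge-like from branching regions is also how Aanjaneya \etal~\cite{ACC} reconstruct metric graphs from noisy data.

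\section{Notation and definitions}

The graphs $G$ and $H$ are simple and connected, $n=|V(G)|$, and $h=|E(H)|\geq1$. We write $d_X$ for the shortest-path distance in a possibly weighted graph $X$. For $Y\subseteq V(G)$ we let $\ball_G(Y,r)=\{v: d_G(v,Y)\leq r\}$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Minors may have loops and parallel edges.

A map $f:V(G)\to V(X)$ is a \emph{non-contracting $c$-embedding} if
\[
d_G(u,v)\leq d_X(f(u),f(v))\leq c\cdot d_G(u,v)\qquad\text{for all }u,v\in V(G).
\]
It is a \emph{$c$-embedding}, or has \emph{distortion} at most $c$, if this holds after scaling all lengths of $X$ by a common factor. By the triangle inequality, it is enough to check the upper bound on the edges of $G$.

\begin{definition}
A \emph{layout} of $U\subseteq V(G)$ is a subdivision $\Gamma$ of $H$ with non-negative edge lengths, whose subdividing vertices are exactly the elements of $U$. The $h$ paths that replace the edges of $H$ are its \emph{tracks}, and each must have positive total length. A \emph{$c$-layout} is a layout of $V(G)$ such that $d_\Gamma(u,v)\geq d_G(u,v)$ for all $u,v\in V(G)$, and $d_\Gamma(u,v)\leq c$ for all $uv\in E(G)$.
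\end{definition}

The graph $G$ has a $c$-embedding into a subdivision of $H$ if and only if it has a $c$-layout. Given an embedding, scale it and suppress the unused subdividing vertices. If $v$ is mapped to a vertex of $H$, put $v$ next to that vertex on an incident track, at distance zero. Conversely, contracting the zero-length edges of a $c$-layout gives a non-contracting $c$-embedding.

\section{Overview of the proofs and techniques}

Choose a maximal set of vertices of $G$ at pairwise distance more than $2c$, call them centers, and form their Voronoi cells. If two cells are close in $G$, then in any $c$-layout their centers are joined by a path that avoids all other centers. A center that is neither first nor last on its track can reach only two centers in this way. So, apart from $2h$ exceptions, the cells line up in paths.

\paragraph{Approximation algorithm.}
We keep the long paths of cells and merge what remains into connected hubs. This partitions $G$ into small connected parts, and the quotient graph is a minor of a subdivision of $H$. We find this minor by trying six possibilities for each edge of $H$. We then lay out each part along a tour of a spanning tree.

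\paragraph{FPT algorithm.}
Going through the cells path by path orders $V(G)$ so that, at any time, few processed vertices are near unprocessed ones. We insert the vertices into the tracks in this order. Every run of vertices that are far from the unprocessed ones is recorded as a single blank, so the number of states does not depend on $n$.

\medskip
In particular, we need no proper embeddings or quasi-subgraphs, and no classification of the edges and clusters of the unknown host. The procedures SEARCH and COVER of~\cite{CFLSS} are replaced by reading off degrees in the graph of cells. The procedures CLUSTER and PATH, and the gluing of their outputs, are replaced by one insertion step.

\section{Preliminaries on embeddings into subdivisions}

\begin{lemma}[Density]\label{lem:density}
If $G$ has a $c$-layout $\Gamma$, then $|\ball_G(Y,r)|\leq 2(h+|Y|)(cr+1)$ for all $Y\subseteq V(G)$ and $r\geq0$.
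\end{lemma}

\begin{proof}
The vertices of $Y$ cut the tracks into $h+|Y|$ paths. A vertex of $\ball_G(Y,r)$ is within distance $cr$ of $Y$ in $\Gamma$. Hence it lies on one of these paths within distance $cr$ of an end, measured along the path. Vertices of $G$ are at least $1$ apart in $\Gamma$, so each end accounts for at most $cr+1$ of them.
\end{proof}

Given a $c$-layout $\Gamma$, subdivide it further, preserving distances, so that for every $uv\in E(G)$ some shortest $u$--$v$ path has a vertex at its midpoint. Call the result $\Gamma^*$. The \emph{shadow} $S(A)$ of $A\subseteq V(G)$ is the set of vertices of $\Gamma^*$ within distance $c/2$ of $A$. The shadow of one vertex is connected, and the shadows of adjacent vertices share a midpoint. Together with non-contraction, this gives three properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(S1)] If $A$ is connected in $G$, then $S(A)$ is connected in $\Gamma^*$.
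\item[(S2)] If $G$ has an edge between $A$ and $B$, then $S(A)$ meets $S(B)$.
\item[(S3)] If $d_G(A,B)>c$, then $S(A)$ and $S(B)$ are disjoint.
\end{itemize}

\begin{lemma}[Fat minors, cf.~\cite{CG,CDNRV}]\label{lem:fat}
Let $R$ be a loopless multigraph, with a connected set $A_x\subseteq V(G)$ for every $x\in V(R)\cup E(R)$. Suppose that $G$ has an edge between $A_x$ and $A_e$ whenever $x$ is an end of $e$, and that all other pairs of these sets are at distance more than $c$. If $G$ has a $c$-layout, then $R$ is a minor of a subdivision of $H$.
\end{lemma}

\begin{proof}
The shadows $S(A_x)$, for $x\in V(R)$, are connected and pairwise disjoint. For an edge $e=xy$, properties (S1) and (S2) give a path inside $S(A_e)$ from $S(A_x)$ to $S(A_y)$ with no interior vertex in either set. By (S3), these paths are pairwise disjoint, and each avoids the shadows of the other vertices of $R$. So $R$ is a minor of $\Gamma^*$.
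\end{proof}

We now construct the partition used by both algorithms. Greedily choose a maximal set of vertices at pairwise distance more than $2c$ in $G$, and call them \emph{centers}. Assign each vertex to its nearest center, breaking ties by a fixed order of the centers. The vertices assigned to $z$ form the \emph{cell} $C_z$. A cell is connected, since it contains every shortest path from one of its vertices to its center. By the choice of the centers,
\begin{equation}\label{eq:cell}
\ball_G(z,c)\subseteq C_z\subseteq\ball_G(z,2c).
\end{equation}

\begin{definition}
The \emph{cell graph} $Q$ has the cells as its vertices. Two distinct cells are adjacent in $Q$ if their distance in $G$ is at most $c$. A cell is \emph{branching} if its degree in $Q$ is at least $3$.
\end{definition}

The graph $Q$ is connected and can be computed in polynomial time.

\begin{lemma}[Cell Lemma]\label{lem:cell}
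If $G$ has a $c$-layout, then the cells can be given positive integer \emph{depths} so that at most $2h$ cells have any one depth, the depths of adjacent cells differ by at most $1$, and every branching cell has depth $1$.
\end{lemma}

\begin{proof}
If the centers on a track are $z_1,\ldots,z_m$ in this order, give $C_{z_j}$ depth $\min(j,m+1-j)$. Each depth occurs at most twice on each track.

Let $C_z$ and $C_{z'}$ be adjacent, and let $A$ be their union together with a shortest path between them in $G$. Then $A$ is connected, and all its vertices are within distance $c/2$ of $C_z\cup C_{z'}$. By~\eqref{eq:cell}, any third center is at distance more than $c$ from $C_z\cup C_{z'}$. It is therefore at distance more than $c/2$ from $A$, and lies outside $S(A)$. By (S1), some path of $\Gamma^*$ joins $z$ to $z'$ and avoids all other centers.

If $C_z$ has depth at least $2$, then there are centers on both sides of $z$ on its track, so $z'$ is the next center on one of the two sides. Thus $C_z$ has at most two neighbors, and their depths differ from its own by at most $1$.
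\end{proof}

\section{An approximation algorithm for embedding into $H$-subdivisions}\label{sec:approx}

The algorithm has three steps. GROUP partitions $G$, MODEL finds the quotient graph in a subdivision of $H$, and TOUR places the vertices.

\subsection{The GROUP algorithm}

Call a cell \emph{terminal} if its degree in $Q$ is not $2$. If $Q$ is a cycle, declare one arbitrary cell terminal. The edges of $Q$ split into \emph{chains}: paths or cycles that begin and end at terminal cells and have no terminal cell in their interior. A chain is \emph{long} if it has at least three interior cells, and \emph{short} otherwise.

Delete from $Q$ the interior cells of all long chains. For each remaining component, the union of its cells is a \emph{hub}. GROUP returns the partition of $V(G)$ whose \emph{parts} are the hubs and the deleted cells. It also returns the graph $J$ on the parts, in which two parts are adjacent if $G$ has an edge between them.

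\begin{lemma}\label{lem:group}
Every part is connected in $G$. If $G$ has a $c$-layout, then every part has at most $54hc^2$ vertices, and $J$ is a subdivision of a minor of a subdivision of $H$.
\end{lemma}

\begin{proof}
\emph{Connectivity.} Let $CC'$ be an edge of $Q$, and let $W$ be a shortest path from $C$ to $C'$ in $G$. It has at most $c$ edges, so any third cell that it meets forms a triangle with $C$ and $C'$. A deleted cell lies in no triangle of $Q$. Hence, if $C$ and $C'$ are in a hub, then $W$ stays in that hub, and so hubs are connected. If instead $CC'$ lies on a long chain, then $W$ meets no third cell, so $G$ has an edge between $C$ and $C'$. It follows that $J$ is exactly $Q$ with each hub contracted to a vertex.

\emph{Size.} A short chain has at most three edges, and it has a branching end unless it is all of $Q$. A part with more than one cell is a union of short chains. So, by Lemma~\ref{lem:cell}, a part either has at most four cells or has only cells of depth at most $4$. In both cases it has at most $8h$ cells. By~\eqref{eq:cell} and Lemma~\ref{lem:density}, it has at most $2\cdot9h\cdot(2c^2+1)\leq54hc^2$ vertices.

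\emph{The minor.} We build a multigraph $R$, starting with one vertex for each hub, represented by that hub. Consider a long chain from a hub $B$ to a hub $B'$, possibly $B'=B$, with interior cells $C_1,\ldots,C_m$. Add a vertex represented by $C_2$. Join it to $B$ by an edge represented by $C_1$, and to $B'$ by an edge represented by $C_3\cup\dots\cup C_m$.

By the first paragraph, all the representing sets are connected, incident ones are joined by an edge of $G$, and $J$ is a subdivision of $R$. No other two of the sets are joined by an edge of $Q$, so their distance exceeds $c$. Now apply Lemma~\ref{lem:fat}.
\end{proof}

\subsection{The MODEL algorithm}

A \emph{model} of a connected multigraph $J$ in a graph $H'$ marks each edge of $H'$ with $\lC$ (contract), $\lK$ (keep) or $\lD$ (delete), and identifies the resulting multigraph with $J$, up to additional isolated vertices. The vertices of $H'$ that are contracted to a vertex of $J$ form its \emph{branch set}.

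We use the theorem of Babai and Luks~\cite{BL} that an isomorphism between two $N$-vertex graphs can be found, if one exists, in time $\exp(N^{1/2+o(1)})$. By the usual encoding of multigraphs as simple graphs, connected multigraphs with $\cO(h)$ edges can therefore be compared in time $2^{o(h)}$.

\begin{lemma}\label{lem:model}
Let $J$ be a connected graph on at most $n$ vertices that is a subdivision of a minor of a subdivision of $H$. In time $8^hn^{\cO(1)}$ one can find a subdivision $H'$ of $H$ and a model of $J$ in $H'$ with at most $h$ edges marked $\lC$.
\end{lemma}

\begin{proof}
Obtain $J^\circ$ from $J$ by suppressing, as long as possible, a vertex of degree $2$ that lies on two distinct edges. Suppression is a contraction, so $J^\circ$ has a model in a subdivision of $H$. This model spells a word along each edge of $H$.

If a word consists only of $\lC$'s, shorten it to $\lC$. Otherwise erase its $\lC$'s and shorten each run of $\lD$'s to one $\lD$. We still have a model of $J^\circ$ in a subdivision of $H$. No word contains $\lK\lK$, since the middle vertex could be suppressed. If a word contains $\lD\lK\lD$, then $J^\circ=K_2$, and we may instead mark one edge of $H$ with $\lK$ and the others with $\lD$. So there is a model in which every word is one of
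\[
\lC,\qquad \lK,\qquad \lD,\qquad \lK\lD,\qquad \lD\lK,\qquad \lK\lD\lK.
\]
MODEL tries all $6^h$ assignments of these words to the edges of $H$. Each gives a multigraph with at most $2h$ edges, which is compared with $J^\circ$. Once a model of $J^\circ$ is found, subdividing its kept edges gives a model of $J$. The total time is $6^h2^{o(h)}n^{\cO(1)}$.
\end{proof}

\subsection{The TOUR algorithm}

\begin{lemma}\label{lem:tour}
Suppose that the largest part has $p$ vertices. Given a model of $J$ in a subdivision $H'$ of $H$ with at most $h$ edges marked $\lC$, one can compute in polynomial time a non-contracting $(6p+h)$-embedding of $G$ into a subdivision of $H$.
\end{lemma}

\begin{proof}
We label each host vertex $x$ with a vertex $g(x)$ of $G$, so that
\begin{equation}\label{eq:label}
\text{every host edge $xy$ has length at least }d_G(g(x),g(y)).
\end{equation}
Choose a root $r_P$ in each part $P$, and give the label $r_P$ to the whole branch set of $P$. Give all remaining vertices one common label. Assign length $1$ to the edges marked $\lC$, length $2p$ to those marked $\lK$, and length $n$ to those marked $\lD$. Then~\eqref{eq:label} holds, because two adjacent parts form a connected set of at most $2p$ vertices.

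For each part $P$, take the closed walk $r_P=w_0,w_1,\ldots,w_m=r_P$ around a spanning tree of $G[P]$, where $m<2p$. Pick a host edge $xy$ with $x$ in the branch set of $P$, and replace it by a path $x=x_0,x_1,\ldots,x_m,y$. The last edge inherits the length of $xy$. The other edges have length $1$ and form the \emph{tour} of $P$. Setting $g(x_j)=w_j$ preserves~\eqref{eq:label}. Map each $v\in P$ to some $x_j$ with label $v$.

Summing~\eqref{eq:label} along a path shows that this map is non-contracting. Now let $uv\in E(G)$, with $u\in P$ and $v\in P'$. Take the edges marked $\lC$ in the two branch sets, the two tours and, if $P\neq P'$, the kept edge between the branch sets. They connect the images of $u$ and $v$, and their total length is at most $h+4p+2p$.
\end{proof}

\subsection{The approximation algorithm}

\begin{theorem}\label{thm:approx}
Given an $n$-vertex graph $G$, a graph $H$ with $h$ edges and an integer $c\geq1$, one can in time $8^hn^{\cO(1)}$ either correctly report that $G$ has no $c$-embedding into a subdivision of $H$, or find an embedding of $G$ into a subdivision of $H$ with distortion at most $325\,hc^2$.
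\end{theorem}

\begin{proof}
Run GROUP and MODEL. If some part has more than $54hc^2$ vertices, or no model is found, then $G$ has no $c$-layout by Lemmas~\ref{lem:group} and~\ref{lem:model}. Otherwise TOUR returns an embedding with distortion at most $6\cdot54hc^2+h\leq325hc^2$.
\end{proof}

All lengths in the output are positive integers, so the host can be taken to be unweighted. The next proposition justifies counting edges in the running time. It is not used elsewhere.

\begin{proposition}\label{prop:eth}
Let $t=|V(H)|$. Unless ETH fails, Theorem~\ref{thm:approx} does not hold with running time $2^{\cO(t)}n^{\cO(1)}$, even for $c=1$ and with any polynomial in $t$ as the bound on the output distortion.
\end{proposition}

\begin{proof}
Cygan \etal~\cite{CFG} proved that, under ETH, one cannot decide in time $2^{o(t\log t)}$ whether a $t$-vertex graph $F$ is isomorphic to a subgraph of a $t$-vertex graph $H$. Adding three universal vertices to both graphs preserves the answer, since universal vertices of $F$ must go to universal vertices of $H$, which are interchangeable. So we may assume that both graphs are connected and have minimum degree at least $3$.

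Let the integer $D=t^{\cO(1)}$ bound the output distortion. Obtain $G$ from $F$ by replacing each edge with a path of $3D+1$ edges. If $F$ is a subgraph of $H$, then $G$ has a $1$-embedding, in which the unused edges of $H$ are made long. So the algorithm returns an embedding.

Conversely, suppose that it returns an embedding. Apply Lemma~\ref{lem:fat} with $D$ in place of $c$, representing the vertices of $F$ by their balls of radius $D$ and the edges by the remaining paths. Then $F$ is a minor of a subdivision of $H$. Having minimum degree at least $3$, it is a minor of $H$. Having $t$ vertices, it is a subgraph of $H$.
\end{proof}

\section{An FPT algorithm for embedding into $H$-subdivisions}\label{sec:fpt}

\begin{theorem}\label{thm:fpt}
Given an $n$-vertex graph $G$, a graph $H$ with $h$ edges and an integer $c\geq1$, one can in time $(2hc)^{\cO(h^3c^2)}n^{\cO(1)}$ find a non-contracting $c$-embedding of $G$ into a subdivision of $H$, or correctly report that there is none.
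\end{theorem}

We first restrict the edge lengths to a bounded set, then order the vertices, and finally insert them one at a time. This section does not depend on Section~\ref{sec:approx}.

\subsection{Restricting the edge lengths}

A path in a layout is \emph{direct} if it joins two vertices of $G$ and has no vertex of $G$ in its interior. Such a path has at most $h+2$ edges. By the triangle inequality, a layout of $V(G)$ is non-contracting as soon as every direct $u$--$v$ path has length at least $d_G(u,v)$.

Let $L=(h+3)c$. For a positive integer $q$, let $\Lambda_q$ be the set of multiples of $1/q$ in $[0,L]$.

\begin{definition}
A layout $\Gamma$ of $U$ is \emph{$q$-valid} if its lengths lie in $\Lambda_q$ and, for all $u,v\in U$,
\[
d_\Gamma(u,v)\geq\min(d_G(u,v),L),\qquad\text{and}\qquad d_\Gamma(u,v)\leq c\ \text{ if }uv\in E(G).
\]
\end{definition}

Both inequalities depend only on the \emph{capped distance} $\min(d_\Gamma,L)$. Capped distances do not change when an edge longer than $L$ is shortened to length $L$.

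\begin{lemma}\label{lem:valid}
If $G$ has a $c$-layout, then $V(G)$ has a $q$-valid layout for some $q\leq(2h+1)!$. Conversely, a $q$-valid layout of $V(G)$ becomes a $c$-layout when $n$ is added to every length that exceeds $c$.
\end{lemma}

\begin{proof}
Take a $c$-layout. An edge of the layout that joins two vertices $u,v$ of $G$ is a direct path and lies on no other direct path. So we may shorten it to the integer length $d_G(u,v)$. Next fix, for each edge of $G$, a path of length at most $c$ between its ends. Regard the lengths of the at most $2h$ edges that meet $V(H)$ as non-negative variables, and maximize $\varepsilon\in[0,1]$ subject to these constraints:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item every direct $u$--$v$ path has length at least $d_G(u,v)$;
\item every fixed path has length at most $c$;
\item every track has length at least $\varepsilon$.
\end{itemize}
The optimum is positive and is attained at a vertex of the feasible polyhedron, which gives a $c$-layout. There are at most $2h+1$ variables, the coefficients are $0$ or $\pm1$, and the constants are integers. By Cramer's rule, the lengths have a common denominator $q\leq(2h+1)!$. Shortening to $L$ all lengths that exceed $L$ gives a $q$-valid layout.

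For the converse, paths of length at most $c$ are unaffected by the change. A direct $u$--$v$ path that contains a lengthened edge is longer than $n>d_G(u,v)$. Any other direct $u$--$v$ path has length at most $(h+2)c<L$. Its length is also at least $\min(d_G(u,v),L)$, and hence at least $d_G(u,v)$.
\end{proof}

\subsection{Ordering the vertices}

List the branching cells first. The components of the rest of $Q$ are paths or cycles. List them one after another, each in its natural order. Listing the vertices of $G$ cell by cell then gives an order $v_1,\ldots,v_n$. Let $V_i=\{v_1,\ldots,v_i\}$. A vertex of $V_i$ is \emph{active} at time $i$ if it is within distance $L$ of $V(G)\setminus V_i$ in $G$, and \emph{retired} otherwise. A retired vertex stays retired.

\begin{lemma}\label{lem:active}
If $G$ has a $c$-layout, then at any time the number of active vertices is at most
\[
k=2(3h+3)\bigl(c(L+2c)+1\bigr)=\cO(h^2c^2).
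\]
\end{lemma}

\begin{proof}
Consider a vertex of $V_i$ with a neighbor outside $V_i$. It lies in a branching cell, in the cell of $v_i$, in the cell listed just before that one, or in the first cell of the current component. By Lemma~\ref{lem:cell}, these are at most $2h+3$ cells. Every active vertex is within distance $L+2c$ of one of their centers. Now apply Lemma~\ref{lem:density}.
\end{proof}

\subsection{The INSERT algorithm}

Fix $q$, and write \emph{valid} for $q$-valid.

\begin{definition}
The \emph{signature} of a valid layout of $V_i$ is obtained by contracting, on each track, every maximal run of consecutive retired vertices to one unnamed \emph{blank}. All other names and lengths are kept.

A \emph{move} consists of an edge $xy$ of the signature, of length $\ell$ say, and numbers $a,b\in\Lambda_q$ with $\min(a+b,L)=\ell$. It replaces the corresponding edge of the layout by a path $x,v_{i+1},y$ with lengths $a$ and $b$. The move is \emph{legal} if the resulting layout of $V_{i+1}$ is valid.
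\end{definition}

A move does not change the capped distances between the old vertices. Moves never insert a vertex inside a blank, and the next lemma shows that nothing is lost by this.

\begin{lemma}\label{lem:reach}
Every valid layout $\Gamma_n$ of $V(G)$ arises from a valid layout of $\emptyset$ by $n$ legal moves.
\end{lemma}

\begin{proof}
For $i=n-1,\ldots,0$, obtain $\Gamma_i$ from $\Gamma_{i+1}$ by suppressing $v_{i+1}$. If its two edges had lengths $a$ and $b$, give the new edge $xy$ length $\min(a+b,L)$. Capped distances are preserved, so each $\Gamma_i$ is valid. It remains to show that $xy$ appears in the signature of $\Gamma_i$, that is, that $x$ and $y$ are not both retired at time $i$.

Suppose that $x,y\in V_i$, and let $A$ be the set of vertices strictly between them on their track in $\Gamma_n$. Then $v_{i+1}\in A\subseteq V(G)\setminus V_i$. Since $G$ is connected, it has an edge $uw$ with $u\in A$ and $w\notin A$. A path of length at most $c$ from $u$ to $w$ in $\Gamma_n$ contains $x$ or $y$, say $x$. Validity gives $d_G(u,x)\leq c$, so $x$ is active at time $i$.
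\end{proof}

\begin{lemma}\label{lem:sig}
Given a valid layout of $V_i$ and a move, the signature of the layout determines whether the move is legal and, if it is, the signature of the result.
\end{lemma}

\begin{proof}
Only the pairs that contain $v=v_{i+1}$ need to be checked. If $u$ is retired at time $i$, then $d_G(u,v)>L$, so the condition on this pair is that its distance in the new layout is at least $L$. These conditions all hold if and only if $v$, inserted into the signature, is at distance at least $L$ from every blank.

If they hold, then paths from $v$ of length less than $L$ avoid the retired vertices, and are the same in the layout and in the signature. So the signature determines the capped distances from $v$ to the active vertices, and with them the legality of the move. The new signature arises from the old one by inserting $v$, blanking the newly retired vertices and merging adjacent blanks.
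\end{proof}

INSERT computes tables $T_0,\ldots,T_n$, where $T_i$ consists of valid layouts of $V_i$.
\begin{description}
\setlength{\itemsep}{0pt}
\item[Step 1.] Let $T_0$ consist of all valid layouts of $\emptyset$. These are the copies of $H$ with positive lengths from $\Lambda_q$.
\item[Step 2.] For $i=0,\ldots,n-1$, apply every legal move to every layout in $T_i$. Let $T_{i+1}$ hold one resulting layout for each signature that occurs.
\item[Step 3.] Return a member of $T_n$, if there is one.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Compute the order $v_1,\ldots,v_n$. If more than $k$ vertices are active at some time, report that there is no embedding, which is correct by Lemma~\ref{lem:active}. Otherwise run INSERT for every $q\leq(2h+1)!$. If some run returns a layout, turn it into a $c$-layout by Lemma~\ref{lem:valid} and output the corresponding embedding. If none does, report that there is no embedding.

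Suppose that $G$ has a $c$-layout. By Lemmas~\ref{lem:valid} and~\ref{lem:reach}, for one of these $q$ there are valid layouts $\Gamma_0,\ldots,\Gamma_n$, each obtained from the previous one by a legal move. By Lemma~\ref{lem:sig} and induction on $i$, the table $T_i$ contains a layout with the signature of $\Gamma_i$. Hence $T_n\neq\emptyset$.

A signature has at most $k$ active vertices and at most $k+h$ blanks. So it is described by $\cO(k)$ symbols, each of which is an active vertex, a blank, a length from $\Lambda_q$ or a separator between tracks. Since $|\Lambda_q|=qL+1=(2hc)^{\cO(h)}$, every table has $(2hc)^{\cO(hk)}=(2hc)^{\cO(h^3c^2)}$ entries. Each entry has $\cO(k|\Lambda_q|^2)$ moves, and each move is processed in polynomial time.
\end{proof}

The proof also covers two other conventions for edge lengths. If edges of $H$ may shrink to length zero, drop the requirement that tracks have positive length, and with it the variable $\varepsilon$. If the embedding must be non-contracting into a subdivision with unit lengths, run only $q=1$.

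\end{document}
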